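\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{hypot}[thm]{Hypothesis}
\newtheorem{denot}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\HHH}{\mathbb{H}^3}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the non-uniqueness phase of percolation\\
on reflection groups of polyhedra in $\HHH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Czajkowski's theorem that $\pc<\pu$, for both bond and
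site Bernoulli percolation, on the standard Cayley graph of the reflection group of
\begin{itemize}
\item a Coxeter polyhedron in $\HHH$ with at least $13$ faces, or
\item a compact right-angled polyhedron in $\HHH$.
\end{itemize}
A single count of edges near a vertex controls both thresholds. It bounds $\pu$
through the Cauchy--Schwarz inequality, and $\pc$ through oriented percolation along
geodesics. Neither the growth rate of the group nor the number of cycles has to be
estimated. An optional appendix lowers $13$ to $11$.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite, connected, locally finite graph and let $p\in[0,1]$.
In \emph{bond percolation} the edges of $\Gamma$ are declared open independently,
each with probability $p$. In \emph{site percolation} the same is done with the
vertices. The components of the open subgraph are called \emph{clusters}.

\begin{df}
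In either model, the \emph{critical probability} and the \emph{uniqueness threshold} are
\begin{align*}
\pc(\Gamma)&=\inf\{p:\text{an infinite cluster exists with positive probability}\},\\
\pu(\Gamma)&=\inf\{p:\text{almost surely there is exactly one infinite cluster}\}.
\end{align*}
\end{df}

On a Cayley graph, every $p$ strictly between $\pc$ and $\pu$ produces infinitely many
infinite clusters \cite{NS}. Benjamini and Schramm \cite{BS96} conjectured that such $p$
exist on every non-amenable quasi-transitive graph. Early results covered products of
trees of large degree with $\mathbb Z$ \cite{GN}, planar graphs \cite{Lal,BS01} and
suitably chosen generating sets \cite{PSN}. In 2013 Czajkowski \cite{Cz} treated the
three-dimensional examples below. Since then the conjecture has been proved for Gromov
hyperbolic graphs by Hutchcroft \cite{Hut}, for acylindrically hyperbolic groups by
Choi and Seo \cite{CS}, and in general in a preprint of OpenAI \cite{OAI}. These three
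theorems reach much further than \cite{Cz}, but they are stated for bond percolation,
and their proofs require a long analysis of the model near $\pc$.

We reprove the two main theorems of \cite{Cz}. In both, $\Gamma$ is the Cayley graph of
the reflection group of a polyhedron $\Pi\subset\HHH$, the generators being the
reflections in its faces.

\begin{thm}\label{general}
Let $\Pi$ be a Coxeter polyhedron with $k\ge13$ faces, of finite or infinite volume.
Then, in both the bond and the site model,
\[
\pc(\Gamma)\le\frac1{k-3.2}<\frac1{\sqrt{8(k-1)}}\le\pu(\Gamma).
\]
\end{thm}

\begin{thm}\label{rightangled}
Let $\Pi$ be compact and right-angled. Then $\pc(\Gamma)<\pu(\Gamma)$ in both models.
\end{thm}

The proofs are completed in Sections \ref{secgen} and \ref{secra}.

The argument of \cite{Cz} compares the growth rate of $\Gamma$ with that of the number of
its simple cycles, by means of theorems of Lyons and Schramm. The first rate is
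estimated with Steinberg's formula and the classification of finite Coxeter groups of
rank three. The second is estimated with Gabber's lemma and a cogrowth formula.

We use none of these tools, because $\pc$ has a more direct bound which is also better.
The growth rate counts just one route from the identity to each vertex, and gives about
$1/(k-4)$. We let the cluster spread along all geodesics from the identity. At most three
of their edges enter any vertex, so two terms of inclusion--exclusion are enough to
account for routes that merge. The result is close to $1/(k-3)$, and with this gain a
crude bound for $\pu$ suffices.

Several ingredients come from earlier work. The orientation of $\Gamma$ by word length,
the bound $3$ on in-degrees, and the local counts behind Lemmas \ref{countgen} and
\ref{countra} appear in \cite[Sections 4--6]{Cz}; we prove what we need of them. The
bound for $\pu$ by the norm of the adjacency operator goes back to \cite{BS96}, and we use
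its $\ell^2$ form, as in \cite{Hut}. Our estimate of that norm is a Schur test, which can
be read as Gabber's lemma with weights inversely proportional to in-degree. Comparing
oriented percolation with a branching process is a classical idea; see \cite{CD} for
$\mathbb Z^d$. What we add is Proposition \ref{pcbound}, and the observation that the
same local quantity governs both thresholds.

\section{Preliminaries}

A \emph{polyhedron} is an intersection of finitely many closed half-spaces of $\HHH$
that has non-empty interior. Points at infinity do not count as vertices. Two faces are
\emph{neighbours} if they share an edge. A polyhedron is \emph{Coxeter} if all its
dihedral angles belong to $\{\pi/2,\pi/3,\pi/4,\dots\}$.

For a Coxeter system $(G,S)$ with length function $l$, the \emph{descent set} of $v\in G$ is
\[
D(v)=\{s\in S: l(vs)<l(v)\}.
\]
A set $T\subseteq S$ is \emph{spherical} if the subgroup $\langle T\rangle$ is finite.
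We use three textbook facts. For the first two see \cite[Chapters 1--2]{BB} or
\cite[Chapter 4]{Dav}, and for the third see \cite[Chapter 6]{Dav} or \cite{Vin}.

\begin{itemize}
\item[(C1)] $l(vs)=l(v)\pm1$ for $v\in G$ and $s\in S$. If $T\subseteq S$,
$g\in\langle T\rangle$ and $s\in S\setminus T$, then $l(sg)>l(g)$.
\item[(C2)] For $w\in G$ the set $D(w)$ is spherical, and $l(wg)=l(w)-l(g)$ for all
$g\in\langle D(w)\rangle$.
\item[(C3)] The set $S$ of reflections in the faces of a Coxeter polyhedron $\Pi$ and the
group $G$ it generates form a Coxeter system. If $s\in S$, $g\in G$ and $l(sg)>l(g)$, then
$\Pi$ and $g\Pi$ lie on the same side of the mirror of $s$.
\end{itemize}

From percolation theory we need only Harris's inequality: increasing events are
positively correlated \cite[Section 2.2]{Grim}.

\section{The polyhedron and its oriented graph}

\begin{hypot}
From now on $\Pi$ is a Coxeter polyhedron with $k\ge4$ faces, $(G,S)$ is as in (C3), and
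$F_s$ is the face corresponding to $s\in S$. The graph $\Gamma$ has vertex set $G$ and
edges $\{v,vs\}$ for $v\in G$, $s\in S$. The identity of $G$ is denoted by $o$.
\end{hypot}

\begin{denot}
Write $v\to w$ if $v$ and $w$ are adjacent and $l(w)=l(v)+1$. By (C1) this orients every
edge. A vertex $v$ has $r(v):=\#D(v)$ incoming edges and $k-r(v)$ outgoing edges. The
quantity that will control both thresholds is
\[
R(v)=\sum_{w:\,v\to w}r(w).
\]
\end{denot}

\begin{lem}\label{spherical}
A spherical set has at most three elements. If $\{s,t\}$ is a spherical pair, then $F_s$
and $F_t$ are neighbours, and at most two spherical triples contain $\{s,t\}$.
\end{lem}

\begin{proof}
First, every vertex of $\Pi$ lies on exactly three faces. Indeed, its link is a convex
spherical $n$-gon with non-obtuse angles, so $(n-2)\pi<n\pi/2$ and $n=3$.

Let $T$ be spherical and let $y$ be an interior point of $\Pi$. In the hyperboloid model,
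let $b\in\HHH$ be the normalised sum of the points $gy$, $g\in\langle T\rangle$. It is
fixed by $T$, so it lies on the mirror of each $s\in T$. If $s\notin T$, then by (C1) and
(C3) all the points $gy$ lie strictly on the same side of the mirror of $s$ as $y$, and
hence so does $b$. Thus $b\in\Pi$, and the faces containing $b$ are exactly the $F_s$ with
$s\in T$.

Therefore $\#T\le3$. If $\#T=2$, then $b$ lies on an edge common to the two faces. If
$\#T=3$, then $b$ is a vertex, and it determines $T$. So distinct spherical triples
containing $\{s,t\}$ give distinct endpoints of the edge $F_s\cap F_t$, and there are at
most two of these.
\end{proof}

\begin{lem}\label{descent}
For every $v\in G$ we have $r(v)\le3$. If $s\notin D(v)$, then
$s\in D(vs)\subseteq D(v)\cup\{s\}$.
\end{lem}

\begin{proof}
The first claim follows from (C2) and Lemma \ref{spherical}. Clearly $s\in D(vs)$. If
$t\in D(vs)$ and $t\ne s$, then (C2) with $w=vs$ and $g=st$ gives
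$l(vt)=l(vs)-2=l(v)-1$, so $t\in D(v)$.
\end{proof}

In particular every vertex has an outgoing edge, so $\Gamma$ is infinite.

\section{Bounds for the two thresholds}

Everything in this section applies to both the bond and the site model.

\subsection{The uniqueness threshold}

Let $A$ be the adjacency operator of $\Gamma$, acting on $\ell^2(G)$.

\begin{prop}\label{pubound}
If $R(v)\le M$ for all $v$, then $\|A\|\le2\sqrt M$ and $\pu(\Gamma)\ge1/(2\sqrt M)$.
\end{prop}

\begin{proof}
Put $(Uf)(w)=\sum_{v:\,v\to w}f(v)$. By the Cauchy--Schwarz inequality,
\[
\|Uf\|^2\le\sum_w r(w)\sum_{v:\,v\to w}|f(v)|^2=\sum_vR(v)|f(v)|^2\le M\|f\|^2 .
\]
Since $A=U+U^*$, we get $\|A\|\le2\sqrt M$.

Let $p<1/(2\sqrt M)$, and let $\tau(v)$ be the probability that an open path joins $o$ to
$v$. A self-avoiding path with $n$ edges is open with probability at most $p^n$. Hence
$\tau\le\sum_{n\ge0}p^nA^n\delta_o$ pointwise, and so $\tau\in\ell^2(G)$.

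Suppose that almost surely there were exactly one infinite cluster. By transitivity, all
vertices would lie in an infinite cluster with the same probability $\theta>0$. Harris's
inequality would then give $\tau(v)\ge\theta^2$ for all $v$. This is impossible for a
square-summable function on an infinite set.
\end{proof}

\subsection{The critical probability}

For $p\in(0,1)$ and $x\in[1,3]$ put
\[
\psi_p(x)=p\,(k-x)\Bigl(1-\frac{x-1}{2}\,p\Bigr).
\]
As a product of two positive decreasing affine functions of $x$, it is decreasing and convex.

\begin{prop}\label{pcbound}
Let $m\in[1,3]$ be such that $R(v)\le m\,(k-r(v))$ for all $v$. If $\psi_p(m)>1$, then
$\pc(\Gamma)\le p$.
\end{prop}

\begin{proof}
Call an edge $v\to w$ \emph{usable} if it is open (bond model), or if $v$ is open (site
model). In both models, \emph{the edges entering a given vertex are usable independently},
each with probability $p$. Let $K_n$ be the set of vertices reached from $o$ by an oriented
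path of $n$ usable edges. All of them have length $n$. Let
\[
Z_n=\sum_{v\in K_n}(k-r(v))
\]
be the number of edges directed out of $K_n$. If $Z_n>0$ for all $n$, then the cluster of
$o$ is infinite. We show that this has positive probability.

Let $\F_n$ record which of the edges starting at vertices of length less than $n$ are
usable. It determines $K_0,\dots,K_n$ and is independent of the usability of all other edges.

\smallskip\noindent\emph{The mean.}
For $w$ of length $n+1$, let $j(w)\le r(w)$ be the number of edges from $K_n$ to $w$.
Given $\F_n$, the vertex $w$ belongs to $K_{n+1}$ with probability
\[
1-(1-p)^{j(w)}\ \ge\ j(w)p-\binom{j(w)}2p^2\ \ge\ j(w)\,p\Bigl(1-\frac{r(w)-1}{2}\,p\Bigr).
\]
Moreover $\sum_wj(w)=Z_n$ and $\sum_wj(w)r(w)=\sum_{v\in K_n}R(v)\le mZ_n$. Since $\psi_p$
is convex and decreasing, Jensen's inequality gives
\begin{equation}\label{mean}
\E[Z_{n+1}\mid\F_n]\ \ge\ \sum_wj(w)\,\psi_p(r(w))\ \ge\ cZ_n,
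\qquad\text{where } c=\psi_p(m)>1.
\end{equation}

\noindent\emph{The variance.}
Given $\F_n$, the variable $Z_{n+1}$ is the sum of the terms
$(k-r(w))\mathbf 1_{\{w\in K_{n+1}\}}$ over the at most $Z_n$ vertices $w$ with $j(w)>0$.
Each term lies in $[0,k]$. The terms of $w$ and $w'$ are independent unless some $v$ has
$v\to w$ and $v\to w'$. For a given $w$ this happens for at most $3k$ vertices $w'$,
including $w$ itself. Hence
\begin{equation}\label{variance}
\operatorname{Var}(Z_{n+1}\mid\F_n)\le3k^3Z_n .
\end{equation}

\noindent\emph{Survival.}
Fix $a\in(1,c)$ and put $C=3k^3/(c-a)^2$. By \eqref{mean}, \eqref{variance} and
Chebyshev's inequality,
\[
\Prob(Z_{n+1}<aZ_n\mid\F_n)\le C/Z_n\qquad\text{on }\{Z_n>0\}.
\]
Choose $z>C\sum_{i\ge0}a^{-i}$. By \eqref{mean} we have $\E Z_n\to\infty$, so
$\Prob(Z_N\ge z)>0$ for some $N$. Condition on this event. If $N+i$ is the first $n\ge N$
with $Z_{n+1}<aZ_n$, then $Z_{N+i}\ge a^iz$. So such an $n$ exists with probability at
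most $\sum_{i\ge0}C/(a^iz)<1$. When there is none, $Z_n>0$ for all $n$.
\end{proof}

\subsection{Comparing the bounds}

\begin{cor}\label{criterion}
Let $k\ge12$. Suppose that $R(v)\le M$ for all $v$, where
\[
M\le2.4\,(k-3)\qquad\text{and}\qquad 4M<(k-3.2)^2 .
\]
Then $\pc(\Gamma)\le1/(k-3.2)<1/(2\sqrt M)\le\pu(\Gamma)$.
\end{cor}

\begin{proof}
Since $r(v)\le3$, we may take $m=2.4$ in Proposition \ref{pcbound}. For $p=1/(k-3.2)$ we have
\[
\psi_p(2.4)=(1+0.8p)(1-0.7p)=1+0.1\,p\,(1-5.6p)>1,
\]
because $p\le1/8.8$. This gives the first inequality. The second is assumed, and the third
is Proposition \ref{pubound}.
\end{proof}

\section{The general case}\label{secgen}

\begin{lem}\label{countgen}
For every vertex $v$ we have $R(v)\le2(k-1)$.
\end{lem}

\begin{proof}
Write $r=r(v)$. If $r=0$, then $R(v)=k$ by Lemma \ref{descent}. Let $r\ge1$, and let $q$
be the number of $s\notin D(v)$ with $r(vs)=3$, so that $R(v)\le2(k-r)+q$. For each such
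$s$, Lemma \ref{descent} and (C2) show that $D(vs)$ is a spherical triple made of $s$ and a
pair from $D(v)$. By Lemma \ref{spherical}:
\begin{itemize}
\item if $r=1$, there is no such pair, and $q=0$;
\item if $r=2$, there is one pair, and $q\le2$;
\item if $r=3$, there are three pairs, each already contained in the spherical triple
$D(v)$, and $q\le3$.
\end{itemize}
In each case $q\le2(r-1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Corollary \ref{criterion} with $M=2(k-1)$. For $k\ge13$ its assumptions hold, since
\[
2.4\,(k-3)-M=0.4\,(k-13)\ge0,\qquad (k-3.2)^2-4M=(k-13)(k-1.4)+0.04>0.\qedhere
\]
\end{proof}

\section{The compact right-angled case}\label{secra}

\begin{lem}\label{countra}
If $\Pi$ is compact and right-angled, then $k\ge12$. If moreover $k=12$, then
$R(v)\le18$ for every vertex $v$.
\end{lem}

\begin{proof}
Three mutually perpendicular faces meet at each vertex of $\Pi$. Hence $\Pi$ has $3k-6$
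edges, by Euler's formula. Also each face is a compact right-angled hyperbolic polygon, and
so has at least five sides. Thus $5k\le2(3k-6)$. This means that $k\ge12$, and that for
$k=12$ all faces are pentagons.

Let $k=12$ and $r=r(v)$. For $s\notin D(v)$, Lemmas \ref{spherical} and \ref{descent},
together with (C2), show that $r(vs)-1$ is at most the number of $t\in D(v)$ for which
$F_t$ is a neighbour of $F_s$. For $t\in D(v)$, the face $F_t$ has five neighbours, and
$r-1$ of them correspond to the other elements of $D(v)$. Summing over $s\notin D(v)$, we get
\[
R(v)\le(12-r)+r(6-r)=12+r(5-r)\le18.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rightangled}]
By Theorem \ref{general} and Lemma \ref{countra}, only $k=12$ remains. Here Corollary
\ref{criterion} applies with $M=18$, because $18\le2.4\cdot9$ and $72<8.8^2$.
\end{proof}

\section{Remarks on the tools}

The table collects the bounds, each valid in both models. The first two rows have now been
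proved. In Proposition \ref{pubound} we counted all walks. Counting only the
non-backtracking ones, as is done in \cite{Cz} and \cite{NP}, gives the third row, which
extends $\pc<\pu$ to all Coxeter polyhedra with at least $11$ faces. We prove it in the
appendix. It plays no part in Theorems \ref{general} and \ref{rightangled}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
\hline
$\Pi$ & $1/\pc$ is at least & $1/\pu$ is at most\\\hline\hline
Coxeter, $k\ge13$ & $k-3.2$ & $\sqrt{8(k-1)}$\\\hline
compact right-angled, $k=12$ & $8.8$ & $\sqrt{72}$\\\hline
Coxeter, $k=11$ or $12$ & $k-3.35$ & $(1+\sqrt2)\sqrt{k-1}$\\\hline
\end{tabular}
\end{center}

\appendix
\section{Polyhedra with eleven or twelve faces}

\begin{thm}
Let $\Pi$ be a Coxeter polyhedron with $k\in\{11,12\}$ faces, and put
$\gamma=(1+\sqrt2)\sqrt{k-1}$. Then $\pc(\Gamma)\le1/(k-3.35)<1/\gamma\le\pu(\Gamma)$
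in both models.
\end{thm}

\begin{proof}
Since $2(k-1)\le2.5\,(k-3)$, Lemma \ref{countgen} allows $m=2.5$ in Proposition
\ref{pcbound}. For $p=1/(k-3.35)$ we have
\[
\psi_p(2.5)=(1+0.85p)(1-0.75p)=1+0.1\,p\,(1-6.375p)>1,
\]
which gives the first inequality. The second holds because $\gamma<7.64$ for $k=11$ and
$\gamma<8.01$ for $k=12$.

For the third we use the standard cogrowth identity (cf.\ \cite{Nor}). Let $A_n(v,w)$ be
the number of non-backtracking walks of length $n$ from $v$ to $w$. Then $A_0=I$, $A_1=A$,
$A_2=A^2-kI$ and $A_{n+1}=AA_n-(k-1)A_{n-1}$ for $n\ge2$. So for small complex $z$,
\[
\sum_{n\ge0}z^nA_n=(1-z^2)\bigl(I-zA+(k-1)z^2I\bigr)^{-1}.
\]
By Proposition \ref{pubound} and Lemma \ref{countgen}, each point $\lambda$ of the spectrum
of the self-adjoint operator $A$ satisfies $|\lambda|\le2\sqrt{2(k-1)}$. For such real
$\lambda$, both roots of $x^2-\lambda x+k-1$ have modulus at most $\gamma$. The right-hand
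side is therefore holomorphic for $|z|<1/\gamma$, and the series converges in norm there.
Self-avoiding paths do not backtrack, so for $p<1/\gamma$ we get
$\tau\le\sum_np^nA_n\delta_o\in\ell^2(G)$. This excludes uniqueness, as in Proposition
\ref{pubound}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS96} I.~Benjamini, O.~Schramm, \emph{Percolation beyond $\mathbb Z^d$, many
questions and a few answers}, Electron. Comm. Probab. 1 (1996), 71--82.

\bibitem{BS01} I.~Benjamini, O.~Schramm, \emph{Percolation in the hyperbolic plane},
J. Amer. Math. Soc. 14 (2001), 487--507.

\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter Groups},
Springer, 2005.

\bibitem{CS} I.~Choi, D.~Seo, \emph{Percolation in acylindrically hyperbolic groups},
arXiv:2508.08932.

\bibitem{CD} J.~T.~Cox, R.~Durrett, \emph{Oriented percolation in dimensions $d\ge4$:
bounds and asymptotic formulas}, Math. Proc. Cambridge Philos. Soc. 93 (1983), 151--162.

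\bibitem{Cz} J.~Czajkowski, \emph{Non-uniqueness phase of Bernoulli percolation on
reflection groups for some polyhedra in $\HHH$}, arXiv:1303.5624.

\bibitem{Dav} M.~W.~Davis, \emph{The Geometry and Topology of Coxeter Groups},
Princeton University Press, 2008.

\bibitem{Grim} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{GN} G.~Grimmett, C.~M.~Newman, \emph{Percolation in $\infty+1$ dimensions}, in:
Disorder in Physical Systems, Oxford University Press, 1990, 167--190.

\bibitem{Hut} T.~Hutchcroft, \emph{Percolation on hyperbolic graphs},
Geom. Funct. Anal. 29 (2019), 766--810.

\bibitem{Lal} S.~P.~Lalley, \emph{Percolation on Fuchsian groups},
Ann. Inst. H. Poincar\'e Probab. Statist. 34 (1998), 151--177.

\bibitem{NP} A.~Nachmias, Y.~Peres, \emph{Non-amenable Cayley graphs of high girth have
$p_c<p_u$ and mean-field exponents}, Electron. Commun. Probab. 17 (2012).

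\bibitem{NS} C.~M.~Newman, L.~S.~Schulman, \emph{Infinite clusters in percolation models},
J. Statist. Phys. 26 (1981), 611--628.

\bibitem{Nor} S.~Northshield, \emph{Cogrowth of regular graphs},
Proc. Amer. Math. Soc. 116 (1992), 203--205.

\bibitem{OAI} OpenAI, \emph{Nonuniqueness of percolation on nonamenable quasi-transitive
graphs}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{PSN} I.~Pak, T.~Smirnova-Nagnibeda, \emph{On non-uniqueness of percolation on
nonamenable Cayley graphs}, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 495--500.

\bibitem{Vin} E.~B.~Vinberg, \emph{Hyperbolic reflection groups},
Russian Math. Surveys 40 (1985), 31--75.

\end{thebibliography}

\end{document}
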